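\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\lam}{\lambda}
\newcommand*{\Lam}{\Lambda}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\HH}{\mathbb{H}}
\newcommand*{\II}{\mathbb{I}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\BIS}{\#{}BIS}

\title{Counting colorings and homomorphisms on regular graphs\\ of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximately counting the proper colorings of a bipartite graph is NP-hard, and when there are few colors the known efficient algorithms need the graph to be random or expanding. We show that regularity and large degree are enough. For every fixed spin system we give a deterministic algorithm that approximates the partition function of any $d$-regular bipartite graph on $n$ vertices, to relative error $\eps$, in time $2^{O(n/d)}(n/\eps)^{O(1)}$. This is subexponential whenever $d\to\infty$ and is an FPTAS when $d=\Omega(n/\log n)$. Earlier results of this kind were for independent sets, and were slower and randomized. We also classify the complexity of approximately counting homomorphisms from dense regular graphs to a fixed graph $H$. For every $H$ the problem either has an FPTAS or is \BIS-hard, according to an explicit condition on the largest bicliques of $H$.
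\end{abstract}

\section{Introduction}

Proper colorings, independent sets, graph homomorphisms and the Potts model are all examples of \emph{spin systems}. A spin system consists of a set $[q]$ of colors, positive weights $\lam_1,\dotsc,\lam_q$, and a symmetric non-negative $q\times q$ matrix $B$. On a graph $G=(V,E)$ it assigns a weight to each coloring $\sigma\in[q]^V$, and these weights sum to the \emph{partition function}:
\[ w(\sigma)=\prod_{v\in V}\lam_{\sigma_v}\prod_{uv\in E}B(\sigma_u,\sigma_v)\,,\qquad Z_G=\sum_{\sigma}w(\sigma)\,. \]
One would like to approximate $Z_G$ and to sample from the Gibbs distribution $\mu_G=w/Z_G$.

Bipartite inputs are of special interest because colorings of positive weight are easy to find in them. Nevertheless, Galanis, Guo, He, \v{S}tefankovi\v{c} and Vigoda~\cite{GGHSV} recently proved that for every $q\ge3$ it is NP-hard to approximately count the proper $q$-colorings of a bipartite graph. When the degree is large compared with $q$, the known algorithms for this problem assume that the graph is random or is an expander~\cite{JKP,GGS,LLY}.

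For counting independent sets in bipartite graphs, the problem called \BIS, expansion can be replaced by regularity and large degree. Jenssen, Perkins and Potukuchi~\cite{JPP} gave a randomized algorithm with running time $\exp(O(n\log^3d/d))$ for $d$-regular bipartite graphs, and Carlson, Davies, Kolla and Potukuchi~\cite{CDKP} gave a randomized polynomial-time algorithm for $d=\Omega(n)$. Both rest on an identity that expresses the number of independent sets through the sizes of neighborhoods, and on container lemmas tailored to that identity. To our knowledge it has remained open whether either result holds for proper colorings, even with three colors.

The difficulty is that without expansion a typical coloring has no global order. Take $n/(2d)$ copies of $K_{d,d}$ and rewire a few edges. Each copy splits the colors between its two sides, and different copies split them differently. In a general regular graph we are not told where the ordered regions are, their boundaries move with the coloring, and along the boundaries we face list coloring problems that are hard in general. We show that all of this can be described by $O(n/d+\log(n/\eps))$ bits, for every spin system. More precisely, the Gibbs distribution on a regular bipartite graph is within $\eps$ of a mixture of $2^{O(n/d)}(n/\eps)^{O(1)}$ product distributions with disjoint supports, and the mixture can be computed deterministically.

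\subsection{Connections to the classification of $H$-colorings}

Let $H$ be a graph on $[q]$, with loops allowed. If $B$ is its adjacency matrix and every $\lam_c$ is $1$, then $Z_G$ is the number $\hom(G,H)$ of homomorphisms from $G$ to $H$, also called $H$-colorings. Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ} studied how the complexity of approximating this number depends on $H$. On unrestricted inputs there is little to hope for. Galanis, Goldberg and Jerrum~\cite{GGJ} showed that for connected $H$ the problem is \BIS-hard, unless $H$ is a fully looped clique or a complete bipartite graph.

Dense inputs are a classical source of tractable counting problems~\cite{Edw,AFW,DFJ}, so it is natural to ask which $H$ become easy on them. We answer this for dense regular graphs and all $H$. Many non-trivial targets turn out to be tractable.

\subsection{Preliminaries}

Throughout, the spin system is fixed and has rational parameters, and implicit constants may depend on it. We assume $B\ne0$ and scale $B$ so that its largest entry is $1$. Input graphs are simple, $d\ge1$, and logarithms are natural. For a set $\Omega$ of colorings, $w(\Omega)$ is its total weight.

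A \emph{relative $\eps$-approximation} to $z$ is a number in $[e^{-\eps}z,e^{\eps}z]$. An \emph{FPTAS} computes one deterministically in time polynomial in $n$ and $1/\eps$. A problem is \emph{\BIS-hard} if \BIS{} has an approximation-preserving reduction to it~\cite{DGGJ}.

For $A\subseteq[q]$ write $\lam(A)=\sum_{a\in A}\lam_a$, and let
\[ A'=\{c\in[q]: B(a,c)=1\text{ for all }a\in A\}\,,\qquad \eta=\max_{A\subseteq[q]}\lam(A)\lam(A')>0\,. \]
We call $A$ \emph{dominant} if it attains this maximum, and write $\cD$ for the family of dominant sets. We always have $A\subseteq A''$, so if $A\in\cD$ then $A''=A$ and $A'\in\cD$. A \emph{dominant clique} is a set $A\in\cD$ with $A'=A$. For $H$-colorings, $\eta$ is the largest value of $|S||T|$ over sets $S,T$, not necessarily disjoint, that are completely joined in $H$. A dominant clique exists when this maximum is attained with $S=T$.

A \emph{box} is a set of colorings $L=\prod_{v\in V}L(v)$ with $\emptyset\ne L(v)\subseteq[q]$, and we write $\lam(L)=\prod_v\lam(L(v))$. The box is \emph{flat} if $B$ is constant on $L(u)\times L(v)$ for each edge $uv$. The weight of a flat box is $\lam(L)$ times the product of these constants. If this weight is positive then $\mu_G(\,\cdot\mid L)$ is a product distribution.

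We will twice use the following bound, valid for $d\ge 1$ and $r,j\ge0$:
\begin{equation}\label{eq:binom}
\sum_{i\le j}\binom ni r^i\le d^j\Big(1+\frac rd\Big)^n\le d^je^{rn/d}\,.
\end{equation}

\subsection{Our results}

\begin{theorem}\label{thm:main}
Fix a spin system. Let $G$ be a $d$-regular graph on $n$ vertices, and suppose that $G$ is bipartite or that the spin system has a dominant clique. Given $G$ and $\eps\in(0,1)$, a deterministic algorithm computes a relative $\eps$-approximation to $Z_G$ in time
\[ 2^{O(n/d)}(n/\eps)^{O(1)}\,. \]
Within the same time bound one can sample from a distribution at total variation distance at most $\eps$ from $\mu_G$. For $d=\Omega(n/\log n)$ the counting algorithm is an FPTAS\@.
\end{theorem}

On bipartite graphs this covers proper $q$-colorings for every $q$, the antiferromagnetic Potts model at every temperature, and the hard-core model at every fugacity. It is new even for \BIS. Compared with~\cite{JPP} it removes the factor $\log^3d$ from the exponent, and it removes the three limitations pointed out there: randomness, restricted accuracy, and the lack of a sampler. Compared with~\cite{CDKP} it is deterministic, and the degree of the polynomial does not depend on the density.

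For a graph $H$, let $H^\circ$ be the union of its non-bipartite components, where a loop counts as an odd cycle. Call a $d$-regular graph on $n$ vertices \emph{$\delta$-dense} if $d\ge\delta n$.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a graph, with loops allowed.
\begin{enumerate}
\item If $H^\circ$ is empty or has a dominant clique, then for every $\delta>0$ there is an FPTAS for $\hom(G,H)$ on $\delta$-dense regular graphs $G$.
\item Otherwise there is $\delta>0$ such that approximating $\hom(G,H)$ on $\delta$-dense regular graphs is \BIS-hard.
\end{enumerate}
\end{theorem}

For example, the $k$-particle Widom--Rowlinson model corresponds to a fully looped star with $k$ leaves. Here $\eta=\max\{4,k+1\}$, so the first case holds exactly when $k\le3$.

The range of degrees for which Theorem~\ref{thm:main} gives polynomial time cannot be enlarged by much.

\begin{theorem}\label{thm:np}
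For every $q\ge3$ and $\zeta>0$, it is NP-hard to compute a relative $1$-approximation to the number of proper $q$-colorings of $d$-regular bipartite graphs with $d\ge n^{1-\zeta}$.
\end{theorem}

Nor can regularity be replaced by large minimum degree. Given a bipartite graph $F$, take two copies of $K_{N,2N}$ and join each side of $F$ completely to the small side of its own copy. The new graph is bipartite and has minimum degree $N$. Its number of independent sets is that of $F$ times $2^{4N}(1+O(2^{|V(F)|-N}))$, so the problem stays \BIS-hard.

Our algorithms come from the following structural result, which holds for all regular graphs and all spin systems.

\begin{theorem}\label{thm:boxes}
Fix a spin system. Given a $d$-regular graph $G$ on $n$ vertices and $\eps\in(0,1)$, a deterministic algorithm running in time $2^{O(n/d)}(n/\eps)^{O(1)}$ outputs pairwise disjoint flat boxes of total weight at least $Z_G-\eps\eta^{n/2}$.
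\end{theorem}

To deduce Theorem~\ref{thm:main}, note that $Z_G\ge\eta^{n/2}$ under its hypotheses. Indeed, if $G$ is bipartite we may color its two equal sides freely from $A$ and $A'$ for some $A\in\cD$, and if $A$ is a dominant clique we may color all of $G$ from $A$. Now apply Theorem~\ref{thm:boxes} with $\eps/4$. To count, add up the weights of the boxes. To sample, choose a box with probability proportional to its weight and then color the vertices independently, rounding probabilities so as to add at most $\eps/2$ to the error.

The first part of Theorem~\ref{thm:dichotomy} follows by treating each component $G_i$ of $G$ separately, with accuracy $\eps/n$. We may assume that $H$ has an edge. If $G_i$ is bipartite we apply Theorem~\ref{thm:main} to $H$. Otherwise $\hom(G_i,H)=\hom(G_i,H^\circ)$, which is zero if $H^\circ$ is empty and is covered by Theorem~\ref{thm:main} if $H^\circ$ has a dominant clique.

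One ingredient of Theorem~\ref{thm:boxes} is a statement about graphs. A \emph{labeling} is a map $\ell:V\to\cD$, and it \emph{violates} the edge $uv$ if $\ell(u)\ne\ell(v)'$. This condition is symmetric in $u$ and $v$. A labeling that violates no edge describes a ground state, and we call a labeling that violates few edges a \emph{pseudo-ground state}.

\begin{theorem}\label{thm:net}
Let $G$ be a $d$-regular graph on $n$ vertices with $d\ge4$, and let $s\ge n/d$. In deterministic time $2^{O(s)}n^{O(1)}$ one can compute a list of labelings such that every labeling violating at most $sd$ edges differs from some listed labeling on at most $66s$ vertices.
\end{theorem}

\subsection{Technical overview}

Let $t$ be about $n/d+\log(n/\eps)$. We can afford $2^{O(t)}$ guesses but not $n^{O(t)}$, so we can never simply name $t$ exceptional vertices. The proof has three steps.

First we show that, apart from colorings of negligible total weight, every coloring has only $O(td)$ edges that are not \emph{ideal}. An edge is ideal if the sets of colors seen by its two endpoints are $A$ and $A'$ for some $A\in\cD$. Ideal edges were used by Engbers and Galvin~\cite{EG} to study tori, and dominant sets are central to the work of Peled and Spinka~\cite{PS}. Our estimate is a stability version of the entropy bounds of Kahn~\cite{Kahn}, Galvin and Tetali~\cite{GT}, and Madiman and Tetali~\cite{MT}. As in~\cite{MT} we order the vertices to handle non-bipartite graphs, and as in~\cite{Rad} we average over a random order.

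Second, we cover these colorings by $2^{O(t)}$ flat boxes, each close to a pseudo-ground state listed by Theorem~\ref{thm:net}. The term pseudo-ground state, and the technique of summing over the surroundings of a computed family of such states, are due to Carlson, Davies and Kolla~\cite{CDK}. Small cuts are listed approximately in~\cite{CDKP} by subspace enumeration, at a cost of $n^{O(n/d)}$. We avoid the logarithm in that exponent by letting each vertex infer its label from its first neighbor in a pseudorandom order, and then compressing the labels that this needs. The procedure is related to the random out-contractions of Ghaffari, Nowicki and Thorup~\cite{GNT}. To locate the vertices that disobey a labeling we use a container argument in the style of Sapozhenko~\cite{Sap}.

Third, we make the boxes disjoint. The weight of a union of boxes can be estimated by the randomized method of Karp, Luby and Madras~\cite{KLM}. Because our constraints involve only two vertices at a time, we can instead use a deterministic branching procedure, similar to that of Kleitman and Winston~\cite{KW}.

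\subsection{Related work}

Polymer models give algorithms for colorings of random regular bipartite graphs of large degree~\cite{JKP} and for general spin systems on bipartite expanders~\cite{GGS}. Li, Liu and Yang~\cite{LLY} handle colorings of random regular bipartite graphs of every fixed degree. Variational methods apply to dense graphs without any expansion, but they approximate $\log Z_G$ only up to an additive error that grows with $n$; see~\cite{JKR}.

Liu and Yin~\cite{LY} recently gave an $\exp(\widetilde O(n^{1/3}))$-time algorithm for \BIS{} on all bipartite graphs, and for related ferromagnetic models. For \BIS{} their bound is better than ours when $d$ is well below $n^{2/3}$, and ours is better above that. Narang~\cite{Nar} gave deterministic algorithms with a small exponential rate for the hard-core model on regular bipartite graphs, at fugacities exponentially large in the degree.

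\subsection{Further questions}

Theorem~\ref{thm:main} allows soft constraints, but we prove the hardness half of Theorem~\ref{thm:dichotomy} only for $H$-colorings. We leave open the classification of all spin systems on dense regular graphs, and the question of which of our \BIS-hard cases are NP-hard. Our constants grow quickly with $q$, and it would be interesting to let the number of colors grow with $n$.

\subsection{Organisation}

Section~\ref{sec:approx} proves Theorem~\ref{thm:boxes} assuming Theorem~\ref{thm:net}, which is proved in Section~\ref{sec:net}. Section~\ref{sec:hard} contains the second part of Theorem~\ref{thm:dichotomy} and Theorem~\ref{thm:np}.

\section{Approximating partition functions by flat boxes}\label{sec:approx}

In this section $G=(V,E)$ is any $d$-regular graph on $n$ vertices. Put $\Lam=\lam([q])$ and $\alpha=\min_c\lam_c/\Lam$, and fix $b\in(0,1)$ such that every entry of $B$ other than $1$ is at most $b$.

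\subsection{Most edges are ideal}

For a coloring $\sigma$ let $R_v=\sigma(N(v))$ be the set of colors on the neighbors of $v$. The edge $uv$ is \emph{ideal} if $R_v\in\cD$ and $R_u=R_v'$, a condition that is symmetric in $u$ and $v$. Let $D(\sigma)$ be the number of edges that are not ideal.

\begin{lemma}\label{lem:ideal}
There are constants $c_0,C_0>0$, depending only on the spin system, such that
\[ \sum_\sigma w(\sigma)\,e^{c_0D(\sigma)/d}\le e^{C_0n/d}\,\eta^{n/2}\,. \]
\end{lemma}

\begin{proof}
We may assume $Z_G>0$. Let $\sigma$ be a random coloring, with any distribution supported on colorings of positive weight. Write $\HH$ for entropy and $\II$ for mutual information, and put $\Phi=\HH(\sigma)+\EE\log w(\sigma)$. We will show that
\begin{equation}\label{eq:goal}
d\,\Phi\le\frac{dn}2\log\eta+C_0n-c_0\,\EE D(\sigma)\,.
\end{equation}
This suffices, because for the distribution proportional to $w\,e^{c_0D/d}$ the quantity $\Phi+c_0\EE D/d$ is the logarithm of the sum in the lemma.

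We use the following consequence of Jensen's inequality. If $X$ is a random color, and $f:[q]\to[0,\infty)$ is determined by a random variable $Y$ and satisfies $f(X)>0$, then
\begin{equation}\label{eq:jensen}
\HH(X\mid Y)+\EE\log f(X)\le\EE\log\sum_c f(c)\,.
\end{equation}

\emph{Splitting $\Phi$ among the edges.}
Fix a linear order on $V$. Let $P_v$ be the set of neighbors of $v$ that precede it, and put
\[ p_v=|P_v|\,,\qquad \beta_v(c)=\prod_{u\in P_v}B(c,\sigma_u)\,,\qquad \psi_v=\HH(\sigma_v\mid\sigma_{<v})+\EE\log\big(\lam_{\sigma_v}\beta_v(\sigma_v)\big)\,. \]
The chain rule gives $\Phi=\sum_v\psi_v$. Hence $d\,\Phi=\sum_{u<v}(\psi_u+\psi_v)$, where here and below $\sum_{u<v}$ runs over the edges $uv$ with $u<v$.

Let $\gamma,\rho\in(0,1)$ be constants to be chosen. Let $Q_v=\sigma(P_v)$, and let $F_v\subseteq Q_v$ be the set of colors that appear more than $\gamma p_v$ times on $P_v$. The triple $Y_v=(F_v,Q_v,R_v)$ takes at most $4^q$ values, so by the chain rule
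\begin{equation}\label{eq:info}
\sum_{u\in N(v)}\II(\sigma_u;Y_v\mid\sigma_{<u})\le\HH(Y_v)\le q\log4\,.
\end{equation}
For an edge $uv$ with $u<v$ define
\[ x_{uv}=\sum_{c\in F_v}\lam_c\beta_u(c)+\rho\sum_{c\in Q_v\setminus F_v}\lam_c\beta_u(c)\,,\qquad y_{uv}=\sum_{c\in R_u}\lam_c\beta_v(c)\,. \]
We have $\sigma_u\in Q_v$ and $\sigma_v\in R_u$. Applying~\eqref{eq:jensen} to $\sigma_u$ given $(\sigma_{<u},Y_v)$, and to $\sigma_v$ given $(\sigma_{<v},Y_u)$, we obtain
\begin{align*}
\psi_u&\le\II(\sigma_u;Y_v\mid\sigma_{<u})+\EE\log x_{uv}+\log(1/\rho)\Pr(\sigma_u\notin F_v)\,,\\
\psi_v&\le\II(\sigma_v;Y_u\mid\sigma_{<v})+\EE\log y_{uv}\,.
\end{align*}
Summing over the edges and using~\eqref{eq:info} gives
\begin{equation}\label{eq:split}
d\,\Phi\le nq\log4+\EE\sum_{u<v}\Big(\log(x_{uv}y_{uv})+\log(1/\rho)\,\one\{\sigma_u\notin F_v\}\Big)\,.
\end{equation}

\emph{Bounding each edge.}
Consider the main terms
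\[ x^0_{uv}=\sum_{c\in F_v}\lam_c\beta_u(c)\le\lam(F_v)\,,\qquad y^0_{uv}=\sum_{c\in R_u\cap F_v'}\lam_c\beta_v(c)\le\lam(F_v')\,. \]
Their product is at most $\eta$. Call the edge \emph{tight} if the product equals $\eta$, and let $\chi_{uv}$ be the indicator that it is not tight. For a tight edge we have $F_v\in\cD$ and $F_v'\subseteq R_u$, and moreover $\beta_u=1$ on $F_v$ and $\beta_v=1$ on $F_v'$. The last two facts say that $Q_u\subseteq F_v'$ and $Q_v\subseteq F_v''=F_v$. Thus
\begin{equation}\label{eq:tight}
uv\text{ tight}\quad\Longrightarrow\quad Q_v=F_v\in\cD\quad\text{and}\quad Q_u\subseteq Q_v'\subseteq R_u\,.
\end{equation}
Each value of $\beta_u$ or $\beta_v$ is either $1$ or at most $b$. So if the edge is not tight, then either $F_v\notin\cD$, or one of $x^0_{uv},y^0_{uv}$ is at most $1-(1-b)\alpha$ times its upper bound. Hence there is a constant $\kappa\in(0,1/3)$, depending only on the spin system, with
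\[ x^0_{uv}y^0_{uv}\le(1-3\kappa\chi_{uv})\,\eta\,. \]
We now set $\rho=\kappa\eta/\Lam^2$ and $\gamma=\kappa/(q\log(1/\rho))$.

If $c\notin F_v'$ then $\beta_v(c)\le b^{\gamma p_v}$, so $y_{uv}\le y^0_{uv}+\Lam b^{\gamma p_v}$. By~\eqref{eq:tight} we also have $x_{uv}\le x^0_{uv}+\rho\Lam\chi_{uv}$. Since $x_{uv},y^0_{uv}\le\Lam$ and $\log z\le z-1$, it follows that
\[ \log(x_{uv}y_{uv})\le\log\eta-2\kappa\chi_{uv}+(\Lam^2/\eta)\,b^{\gamma p_v}\,. \]
The last term sums over the edges to $O\big(\sum_vp_vb^{\gamma p_v}\big)=O(n)$.

At most $q\gamma p_v$ vertices $u\in P_v$ have $\sigma_u\notin F_v$. If there is even one, then $Q_v\ne F_v$, and so $\chi_{uv}=1$ for every $u\in P_v$. Therefore
\[ \log(1/\rho)\sum_{u\in P_v}\one\{\sigma_u\notin F_v\}\le\kappa\sum_{u\in P_v}\chi_{uv}\,. \]
Substituting into~\eqref{eq:split}, we have for every order that
\begin{equation}\label{eq:order}
d\,\Phi\le\frac{dn}2\log\eta+O(n)-\kappa\,\EE\sum_{u<v}\chi_{uv}\,.
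\end{equation}

\emph{Averaging over the order.}
Fix $\sigma$ and choose the order uniformly at random. There are at most $qn$ edges with the property that one endpoint is the only vertex of its color in the neighborhood of the other. Let $uv$ be any other edge. We can choose a set $W$ of at most $2q$ vertices, avoiding $u$ and $v$, with $\sigma(W\cap N(u))=R_u$ and $\sigma(W\cap N(v))=R_v$.

With probability at least $(2q+2)^{-2}$, all of $W$ precedes $u$ and $u$ precedes $v$. In that case $Q_u=R_u$ and $Q_v=R_v$, so by~\eqref{eq:tight} the edge can be tight only if it is ideal. The expected number of edges that are not tight is therefore at least $(D(\sigma)-qn)/(2q+2)^2$. Averaging~\eqref{eq:order} over the order proves~\eqref{eq:goal}.
\end{proof}

\subsection{Covering by flat boxes}

\begin{lemma}\label{lem:cover}
Let $t\ge n/d+\log n$ be an integer. In deterministic time $e^{O(t)}$ one can list flat boxes whose union has weight at least $Z_G-3e^{-t}\eta^{n/2}$.
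\end{lemma}

\begin{proof}
If $d\le3$ we list all $q^n=e^{O(t)}$ colorings as one-point boxes, so assume $d\ge4$. Put $s=\lceil(C_0+1)/c_0\rceil\, t$ and $k=68s$. Call $\sigma$ \emph{good} if $D(\sigma)\le sd$. By Lemma~\ref{lem:ideal}, the colorings that are not good have total weight at most $e^{-t}\eta^{n/2}$.

\emph{The initial boxes.}
Compute the list of Theorem~\ref{thm:net} and keep the labelings $g$ that violate at most $kd$ edges. For each such $g$ and each $U\subseteq V$ with $|U|\le4k/d$, let $S=S(g,U)$ consist of
\begin{itemize}
\item the vertices incident to at least $d/2$ edges violated by $g$, and
\item the vertices with at least $d/4$ neighbors in $N(U)=\bigcup_{u\in U}N(u)$.
\end{itemize}
There are at most $4k$ vertices of the first kind. Since $|N(U)|\le4k$, there are at most $16k$ of the second kind. For each coloring of $S$, form the box $L$ that fixes these colors on $S$ and has $L(v)=g(v)$ elsewhere. By~\eqref{eq:binom} there are at most $d^{4k/d}e^{n/d}=e^{O(t)}$ choices of $U$, so we form $e^{O(t)}$ boxes in all.

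An edge $uv$ that $g$ does not violate has $\lam(g(u))\lam(g(v))=\eta$. So each of our boxes satisfies
\begin{equation}\label{eq:volume}
\lam(L)\le\alpha^{-|S|}\prod_{uv\in E}\big(\lam(g(u))\lam(g(v))\big)^{1/d}\le\alpha^{-20k}(\Lam^2/\eta)^{k}\,\eta^{n/2}=e^{O(t)}\eta^{n/2}\,.
\end{equation}

\emph{Every good coloring is covered.}
Let $\sigma$ be good. Define a labeling by $\ell(v)=R_v'$ when $R_v\in\cD$, and arbitrarily otherwise. It violates no ideal edge, so some listed $g$ differs from it on at most $66s$ vertices. This $g$ violates at most $67sd$ edges, so it was kept. A vertex with $R_v\notin\cD$ lies in no ideal edge, so there are at most $2s$ such vertices. Hence the set $X=\{v:R_v\ne g(v)'\}$ has size at most $k$.

Build $U$ greedily: while some vertex has at least $d/4$ neighbors in $X\setminus N(U)$, add it to $U$. This stops with $|U|\le4k/d$. Now suppose that $\sigma_u\notin g(u)$ and that $u$ is not of the first kind. For each of the more than $d/2$ edges $uv$ that $g$ does not violate, we have $\sigma_u\in R_v\setminus g(v)'$, and so $v\in X$. Fewer than $d/4$ of these neighbors lie outside $N(U)$, so $u$ is of the second kind. Thus $\sigma_u\in g(u)$ for all $u\notin S(g,U)$, and $\sigma$ lies in one of our boxes.

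\emph{Flattening.}
Call an edge $uv$ \emph{rough} for $L$ if $B$ is not identically $1$ on $L(u)\times L(v)$. Color each vertex $v$ independently from $L(v)$, with probabilities proportional to $\lam$. Then $w(L)/\lam(L)$ is the expected product of the edge factors, and a rough edge has a factor of at most $b$ with probability at least $\alpha^2$. Suppose that $L$ has $j$ rough edges, no two of which share a vertex $v$ with $|L(v)|>1$. Their factors are independent, so
\begin{equation}\label{eq:rough}
w(L)\le\big(1-(1-b)\alpha^2\big)^j\lam(L)\,.
\end{equation}

We refine the boxes in two rounds. In the first round, find for each box a maximal matching of rough edges, and let $S_1$ be its vertex set. Discard the box if $|S_1|>C_1t$. By~\eqref{eq:volume} and~\eqref{eq:rough}, for a large enough constant $C_1$ the discarded boxes have total weight at most $e^{-t}\eta^{n/2}$. Split each remaining box by fixing the colors on $S_1$ in all possible ways. We still have $e^{O(t)}$ boxes satisfying~\eqref{eq:volume}. Shrinking a box creates no rough edges, so every rough edge meets $S_1$.

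In the second round, let $S_2$ be the set of vertices outside $S_1$ that lie in a rough edge of the current box. Choosing one rough edge at each of them shows that~\eqref{eq:rough} holds with $j=|S_2|$. So for a large enough constant $C_2$ we can discard the boxes with $|S_2|>C_2t$, again losing weight at most $e^{-t}\eta^{n/2}$. Split the others by fixing the colors on $S_2$. In each of the resulting $e^{O(t)}$ boxes, both ends of every rough edge have fixed colors, so the box is flat.
\end{proof}

\subsection{Making the boxes disjoint}

The next lemma does not use regularity.

\begin{lemma}\label{lem:disjoint}
Given flat boxes $K_1,\dotsc,K_M$ and $\xi\in(0,1)$, one can compute in deterministic time $(nM/\xi)^{O(1)}$ a family of pairwise disjoint flat boxes of total weight at least $(1-\xi)\,w(K_1\cup\dotsb\cup K_M)$.
\end{lemma}

\begin{proof}
We may assume that each $K_j$ has positive weight. Let $\nu_j$ be the product distribution $\mu_G(\,\cdot\mid K_j)$. For a box $L$ let $J(L)=\{j:K_j\cap L\ne\emptyset\}$.

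We define a binary tree of boxes with root $[q]^V$. A node $L$ is a leaf if it is flat or if $J(L)=\emptyset$. Otherwise, take the first edge $uv$ such that $B$ is not constant on $L(u)\times L(v)$. Every $K_j$ is flat, so it omits a color of $L(u)$ at $u$ or a color of $L(v)$ at $v$. Hence there are $x\in\{u,v\}$ and $c\in L(x)$ such that $c\notin K_j(x)$ for at least $|J(L)|/(2q)$ indices $j\in J(L)$. Take the first such pair. Those $K_j$ meet $L$, so $|L(x)|\ge2$. The two children of $L$ are obtained by replacing $L(x)$ with $\{c\}$, which we call a \emph{pin}, and with $L(x)\setminus\{c\}$.

The children partition $L$, and the tree has depth at most $qn$. A pin multiplies $|J(L)|$ by at most $1-1/(2q)$. So if $J(L)\ne\emptyset$, the number $m(L)$ of pins on the path from the root to $L$ is at most $2q\log M$.

Fix $j$ and put $z=\sqrt\alpha/2$. At an internal node $L$ with $\nu_j(L)>0$, the probability $p=\nu_j(\sigma_x=c\mid L)$ of the pin is either $0$ or at least $\alpha$. In both cases
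\[ z\sqrt p+\sqrt{1-p}\le p/2+(1-p/2)=1\,. \]
By induction over the tree, the sum of $z^{m(L)}\sqrt{\nu_j(L)}$ over the leaves is at most $1$. With $a=\lceil2q\log(1/z)\rceil$, this gives
\[ \sum_{L\text{ a leaf}}\sqrt{\nu_j(L)}\le M^a\,. \]
Let $\tau=(\xi/M^{a+1})^2$. The leaves with $\nu_j(L)<\tau$ then have total $\nu_j$-probability at most $\sqrt\tau M^a=\xi/M$.

Call a node \emph{heavy} if $\nu_j(L)\ge\tau$ for some $j$. This is easy to test, since $\nu_j$ is a product distribution. The ancestors of a heavy node are heavy, and there are at most $M/\tau$ heavy nodes at each depth. So a search from the root finds all heavy leaves in the stated time, and we output them. They are disjoint, and they are flat because they have $J(L)\ne\emptyset$. The part of $\bigcup_jK_j$ that they miss has weight at most $\sum_j(\xi/M)w(K_j)\le\xi\, w(\bigcup_jK_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boxes}}

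Apply Lemma~\ref{lem:cover} with $t=\lceil n/d+\log(n/\eps)\rceil+2$, so that $3e^{-t}\le\eps/2$. Then apply Lemma~\ref{lem:disjoint} to the resulting boxes with $\xi=3^{-\lceil C_0+1\rceil t}$. Lemma~\ref{lem:ideal} gives $Z_G\le e^{C_0t}\eta^{n/2}$, so this second step loses weight at most $\xi Z_G\le e^{-t}\eta^{n/2}$. The total loss is at most $\eps\eta^{n/2}$, and the running time is $e^{O(t)}=2^{O(n/d)}(n/\eps)^{O(1)}$.\qed

\section{Listing pseudo-ground states}\label{sec:net}

We now prove Theorem~\ref{thm:net}. Choose a prime $p\in[n,2n]$ and identify $V$ with a subset of $\mathbb F_p=\{0,\dotsc,p-1\}$. Let $h$ be a uniformly random polynomial of degree at most $5$ over $\mathbb F_p$, so that its values are uniform and $6$-wise independent. Order $V$ by the value of $h$, breaking ties in a fixed way. The \emph{parent} $\pi(u)$ of a vertex $u$ is its first neighbor in this order. Let
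\[ T=\{v\in V:h(v)<p/\sqrt d\}\,. \]
This is an initial segment of the order, and $d^{-1/2}\le\Pr(v\in T)\le2d^{-1/2}$. The second part of the next claim is a form of approximate min-wise independence; compare~\cite{Ind}.

\begin{claim}\label{claim:hash}
For every vertex $u$ we have $\Pr(\pi(u)\notin T)\le4/d$. For distinct $v,x\in N(u)$ we have $\Pr(\pi(u)=x\mid h(v))\le9/d$.
\end{claim}

\begin{proof}
A sum of $4$-wise independent indicators with mean $m$ has fourth central moment at most $m+3m^2$. It therefore vanishes with probability at most $\min\{1,4/m^2\}$. The first statement follows because $|N(u)\cap T|$ has mean at least $\sqrt d$.

For the second, condition also on $h(x)=j$. If $\pi(u)=x$, then none of the other $d-2$ neighbors of $u$ has a value less than $j$. Their values are still uniform and $4$-wise independent, and the expected number below $j$ is $(d-2)j/p$. Averaging over $j$ bounds the probability by
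\[ \frac1p+\int_0^\infty\min\Big\{1,\frac4{(d-2)^2y^2}\Big\}\,dy=\frac1p+\frac4{d-2}\le\frac9d\,.\qedhere \]
\end{proof}

Fix a labeling $\ell$ that violates at most $sd$ edges. Define $g(u)=\ell(\pi(u))'$ if $\pi(u)\in T$, and let $g(u)$ be a fixed member of $\cD$ otherwise. If $g(u)\ne\ell(u)$, then $\pi(u)\notin T$ or $\ell$ violates the edge $u\pi(u)$. By Claim~\ref{claim:hash},
\begin{equation}\label{eq:dist}
\EE\,|\{u:g(u)\ne\ell(u)\}|\le\frac{4n}d+\frac9d\cdot2sd\le22s\,.
\end{equation}
The labeling $g$ is determined by $h$ and the restriction of $\ell$ to $T$. The set $T$ is too large for us to try all of its labelings, but most of its labels can be predicted from earlier ones.

Call $v\in T$ a \emph{center} if it is the parent of at least $d/2$ vertices. There are at most $2n/d$ centers. If $v\in T$ is not a center, then more than $d/2$ of its neighbors $u$ have $\pi(u)\ne v$. For these $u$, the parent $\pi(u)$ precedes $v$ and so lies in $T$. The \emph{prediction} for $v$ is the most common value of $\ell(\pi(u))$ among these $u$, with ties broken in a fixed way. Call $v$ an \emph{exception} if the prediction differs from $\ell(v)$.

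\begin{claim}\label{claim:exceptions}
The expected number of exceptions is at most $160s/\sqrt d$.
\end{claim}

\begin{proof}
If $v$ is an exception, then at least $d/4$ of its neighbors $u$ have $\ell(\pi(u))\ne\ell(v)$. For each of them $\pi(u)\ne v$, and $\ell$ violates $uv$ or $u\pi(u)$.

The expected number of pairs $(v,u)$ with $v\in T$ and $uv$ violated is at most $2sd\cdot2d^{-1/2}=4s\sqrt d$. There are at most $2sd\cdot d$ triples $(v,u,x)$ with $ux$ violated and $v\in N(u)\setminus\{x\}$. By Claim~\ref{claim:hash}, each triple has $v\in T$ and $\pi(u)=x$ with probability at most $18d^{-3/2}$, so these contribute at most $36s\sqrt d$. Dividing the total $40s\sqrt d$ by $d/4$ gives the claim.
\end{proof}

By~\eqref{eq:dist}, Claim~\ref{claim:exceptions} and Markov's inequality, there is an $h$ for which $g$ differs from $\ell$ on at most $66s$ vertices and there are at most $j=480s/\sqrt d$ exceptions. Suppose we are given this $h$, the labels of the centers, and the exceptions together with their labels. Then we can recover $\ell$ on $T$ one vertex at a time in increasing order, and hence compute $g$.

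The algorithm carries out this computation for every possible choice of the given data, and lists the results. With $r=|\cD|$, the bound~\eqref{eq:binom} shows that the number of choices is at most
\[ p^6\cdot r^{2n/d}\cdot d^{j}e^{rn/d}\,. \]
Since $\log d\le\sqrt d$ and $n/d\le s$, this is $2^{O(s)}n^{O(1)}$, which proves Theorem~\ref{thm:net}.\qed

\section{Hardness on regular graphs of large degree}\label{sec:hard}

\subsection{Targets without a dominant clique}

We prove the second part of Theorem~\ref{thm:dichotomy}. The graphs we construct are connected and non-bipartite, so we may assume that $H=H^\circ$. Thus $H$ is a non-empty graph on $[q]$, none of its components is bipartite, and it has no dominant clique.

A \emph{two-sided graph} is a bipartite graph with designated left and right sides. For two-sided graphs $F$ and $K$, let $\hom^*(F,K)$ count the homomorphisms that preserve sides. We call $K$ \emph{full} if each side has a vertex adjacent to the whole of the other side.

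\begin{theorem}[{Galanis, Goldberg and Jerrum~\cite[Lemmas 4 and 6]{GGJ}}]\label{thm:GGJ}\leavevmode
\begin{enumerate}
\item If the two-sided graph $K$ is full and is not complete bipartite, then approximating $\hom^*(\,\cdot\,,K)$ is \BIS-hard.
\item If no two of the two-sided graphs $K_1,\dotsc,K_r$ are related by a side-preserving isomorphism, then there is a two-sided graph $J$ such that a unique index $i$ maximizes $\hom^*(J,K_i)$.
\end{enumerate}
\end{theorem}

Our instances are blow-ups of a long odd cycle. A coloring cannot follow dominant sets all the way around such a cycle, and we place a hard instance at a point where it fails to do so.

For odd $m\ge3$, a \emph{pattern} is a sequence $A=(A_i)_{i\in\mathbb Z_m}$ of non-empty sets of colors with $A_{i+1}\subseteq A_i'$ for all $i$. Let $M$ be the maximum of $\prod_i|A_i|$ over all patterns, and let $\cP$ be the set of patterns attaining it. By maximality,
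\begin{equation}\label{eq:closed}
A_i=(A_{i-1}\cup A_{i+1})'\qquad\text{for all }A\in\cP\text{ and }i\in\mathbb Z_m\,.
\end{equation}
For $A\in\cP$, let $H_A$ be the two-sided graph whose left side is a copy of $A_0'$ and whose right side is a copy of $A_1'$, with adjacency as in $H$. It is full, because $A_1\subseteq A_0'$ and $A_0\subseteq A_1'$.

\begin{claim}\label{claim:wall}
For all large odd $m$ there is $A\in\cP$ with $|A_0'||A_1'|>\eta$.
\end{claim}

\begin{proof}
Take $S\in\cD$ and a closed walk $a_0,a_1,\dotsc,a_j=a_0$ in $H$ of odd length $j$ with $a_0\in S$. The pattern $\{a_0\},\dotsc,\{a_j\},S',S,\dotsc,S'$ shows that $M\ge\eta^{(m-j-2)/2}$. For large $m$ this gives $M^2>(\eta-1)^m$.

Let $A\in\cP$. Since $M^2=\prod_i|A_i||A_{i+1}|$, some $i$ has $|A_i||A_{i+1}|=\eta$, which means that $A_i\in\cD$ and $A_{i+1}=A_i'$. This cannot hold for every $i$, as then $A_{i+2}=A_i$ for all $i$, and since $m$ is odd $A_0$ would be a dominant clique. After a rotation we may therefore assume that it holds for $i=-1$ and fails for $i=0$.

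Then $A_0\in\cD$ and $A_1\subsetneq A_0'$. Since $X'''=X'$ for every set $X$, equation~\eqref{eq:closed} gives $A_1''=A_1$. So $A_1'\ne A_0$, and hence $A_1'\supsetneq A_0$. Thus $|A_0'||A_1'|>|A_0'||A_0|=\eta$.
\end{proof}

Fix such an $m$. For a two-sided graph $F$ put $\Theta(F)=\sum_{A\in\cP}\hom^*(F,H_A)$, and note that every term is at least $1$.

\begin{lemma}\label{lem:simulate}
Given $\eps\in(0,1)$ and a two-sided graph $F$ with an even number $s\ge2$ of vertices, one can construct in time polynomial in $s$ and $\log(1/\eps)$ an integer $N$ and a connected, non-bipartite, $\frac1{2m}$-dense regular graph $G$, such that $\hom(G,H)/M^{6N}$ is a relative $\eps$-approximation to $\Theta(F)$.
\end{lemma}

\begin{proof}
Let $N=C\lceil s+\log(1/\eps)\rceil^2$ for a large constant $C$. Take disjoint \emph{blocks} $V_{i,a}$ of size $N$ for $i\in\mathbb Z_m$ and $a\in\mathbb Z_6$, and put $V_i=\bigcup_aV_{i,a}$. Form $G_0$ by joining $V_{i,a}$ completely to $V_{i+1,a-1}\cup V_{i+1,a}\cup V_{i+1,a+1}$, adding a copy of $F$, and joining its left side completely to $V_0$ and its right side completely to $V_1$. Let $s_i$ be the number of vertices of $F$ joined to $V_i$. A vertex of $V_i$ has degree $6N+s_i$, and a vertex $x$ of $F$ has degree $6N+\deg_F(x)$.

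\emph{Making the graph regular.}
We delete edges to reach degree $d=6N-2s$. As $m$ is odd, the equations $k_{i-1}+k_i=2s+s_i$ for $i\in\mathbb Z_m$ have a solution, which has the form $k_i=s+(\pm s_0\pm s_1)/2$. These are positive integers, because $s=s_0+s_1$ is even. For all $i$ and $a$, delete $k_i$ disjoint perfect matchings between $V_{i,a}$ and $V_{i+1,a}$. Now every block vertex has degree $d$, and each vertex $x$ of $F$ has a surplus of $2s+\deg_F(x)$.

The total surplus is even and at most $3s^2$, and we pair up its units arbitrarily. For a pair of units at $x$ and $y$, possibly with $x=y$, we find a walk $x,u_1,\dotsc,u_{2j},y$ in $G_0$ with the following properties.
\begin{itemize}
\item The vertices $u_1,\dotsc,u_{2j}$ are distinct and unused by earlier walks. They lie in consecutive blocks $V_{i,0},V_{i+1,0},\dotsc$, starting in the layer joined to $x$ and ending in the layer joined to $y$.
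\item The edges $u_1u_2,u_3u_4,\dotsc,u_{2j-1}u_{2j}$ belong to the deleted matchings, and the other edges of the walk are present.
\end{itemize}
Since $m$ is odd, some $j\le m$ gives the correct final layer. The matching edges can then be chosen greedily, because each step has $N$ candidates, of which at most $3ms^2+3s$ are excluded. Exchanging the present and absent edges of the walk removes the two units of surplus and changes no other degree.

The result is a $d$-regular graph $G\subseteq G_0$ that contains $F$, and in which each vertex has lost at most $3s$ edges. As $N$ is much larger than $s$, it is connected, non-bipartite and $\frac1{2m}$-dense.

\emph{Counting.}
For an $H$-coloring of $G$, let $A_{i,a}$ be the set of colors used more than $3s$ times on $V_{i,a}$. It is non-empty. A vertex joined to all of $V_{i,a}$ in $G_0$ still sees each of these colors in $G$, so its own color lies in $A_{i,a}'$. In particular, each of the six sequences $(A_{i,a})_{i\in\mathbb Z_m}$ is a pattern.

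By first choosing the positions of the rare colors, we see that at most $q^s(N+1)^{18mqs}\prod_{i,a}|A_{i,a}|^N$ colorings give rise to any one family of sets $A_{i,a}$. So the colorings for which one of the six patterns lies outside $\cP$ number at most
\[ 2^{6mq}q^s(N+1)^{18mqs}(1-1/M)^NM^{6N}\,. \]

Suppose instead that all six patterns lie in $\cP$. Then $A_{i,a+1}\subseteq(A_{i-1,a}\cup A_{i+1,a})'=A_{i,a}$ for all $i$ and $a$, so the six patterns equal a single $A\in\cP$. By~\eqref{eq:closed} every vertex of $V_i$ has its color in $A_i$, and $F$ is mapped to $H_A$.

Conversely, each of the $M^{6N}\hom^*(F,H_A)$ maps of this form is an $H$-coloring of $G_0$, and hence of $G$. All but a fraction $6mq(N+1)^{3s}(1-1/q)^{N-3s}$ of them have $A_{i,a}=A_i$ for all $i$ and $a$. Altogether,
\[ \big|\hom(G,H)/M^{6N}-\Theta(F)\big|\le\exp\big(O(s\log N)-\Omega(N)\big)\,. \]
For large $C$ this is at most $\eps/2$, which suffices because $\Theta(F)\ge1$.
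\end{proof}

It remains to isolate one term of $\Theta$, which we do as in~\cite{GGJ}. Consider the isomorphism types of those $H_A$ for which $|A_0'||A_1'|$ is largest. By Claim~\ref{claim:wall} this value exceeds $\eta$, so none of them is complete bipartite. Theorem~\ref{thm:GGJ} gives a graph $J$ such that a unique type $K$ among them maximizes $\hom^*(J,\,\cdot\,)$. Adding one isolated vertex to each side of $J$ multiplies $\hom^*(J,H_A)$ by $|A_0'||A_1'|$. After doing this a constant number of times, $K$ is the unique maximizer among the types of all the $H_A$. Let $r\ge1$ be the number of $A\in\cP$ for which $H_A$ has type $K$.

Let $F$ be a two-sided graph. Adding an isolated vertex changes $\hom^*(F,K)$ by a known factor, so we may assume that $|V(F)|$ is even. Let $F_k$ be the disjoint union of $F$ and $k$ copies of $J$. Then for a constant $\theta<1$,
\[ \Theta(F_k)=r\,\hom^*(J,K)^k\Big(\hom^*(F,K)+O\big(q^{|V(F)|}\theta^k\big)\Big)\,. \]
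Take an even $k=O(|V(F)|+\log(1/\eps))$ that makes the error term at most $\eps/3$, and apply Lemma~\ref{lem:simulate} to $F_k$ with accuracy $\eps/3$. A relative $(\eps/3)$-approximation to $\hom(G,H)$ then yields a relative $\eps$-approximation to $\hom^*(F,K)$. By Theorem~\ref{thm:GGJ}, this proves the second part of Theorem~\ref{thm:dichotomy} with $\delta=1/(2m)$.\qed

\subsection{Proof of Theorem~\ref{thm:np}}

By~\cite[Theorem 1]{GGHSV} there is $c>0$ such that it is NP-hard to approximate, within a factor $e^{cm}$, the number $Z_F$ of proper $q$-colorings of an $m$-vertex bipartite graph $F$ of maximum degree at most $q+1$. Given such an $F$ with $m$ large, let $d=m^k$ for a constant integer $k$.

For each vertex $x$ of $F$, take a new copy of $K_{d,d}$ and identify one of its vertices with $x$. For each edge $e$ of $F$ at $x$, delete a different edge $xx_e$ of this copy. A \emph{link} is $K_{d,d}$ minus an edge, and its \emph{ends} are its two vertices of degree $d-1$. For each edge $e=xy$ of $F$, connect $x_e$ to $y_e$ by a chain of $m$ new links, using $m+1$ edges attached at their ends. Together with the edges of $F$, this gives a $d$-regular bipartite graph $G$ on $n=O(dm^2)$ vertices. For large enough $k$ we have $d\ge n^{1-\zeta}$.

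Consider the $q\times q$ matrix that counts the colorings of a link with given colors at its ends. It is non-negative and invariant under permutations of the colors. So it has an eigenvalue $\omega>0$ on the constant vectors, and acts on their orthogonal complement as a scalar of absolute value at most $\omega$. For a single edge the two eigenvalues are $q-1$ and $-1$. Hence, whatever the colors of $x_e$ and $y_e$, the number of ways to color the chain is
\[ \frac{\omega^m(q-1)^{m+1}}q\big(1+O(2^{-m})\big)\,. \]
By symmetry, the number of ways to color the copy attached at $x$ does not depend on the color of $x$. These numbers, and $\omega$, can be computed in time polynomial in $d$, because the graphs concerned have at most four classes of twin vertices. So $Z_G=\Gamma Z_F\,(1+O(m2^{-m}))$ for an efficiently computable $\Gamma>0$. A relative $1$-approximation to $Z_G$ therefore determines $Z_F$ within a constant factor.\qed

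\end{document}
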